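\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\sgn}{\operatorname{sgn}}

\title[Singular limit cycles and convexity]{Stability of singular limit cycles\\ for Abel equations by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the criterion of Bravo, Fern\'andez and Ojeda for the semistability of singular positive closed solutions of the Abel equation $x'=A(t)x^3+B(t)x^2$. Their sign condition says that the logarithm of the solution, as a function of $\int Ax^2\,dt$, is convex on one side of the interior zero of $A$ and concave on the other. Comparison with a chord then determines the stability. The argument needs no assumption on the zeros of $B$ or of $2Ax+B$. As an illustration, the sharp bound of two positive limit cycles for $A(t)=t(t-t_A)$, $B(t)=(t-t_B)(t-1)$ is recovered with little computation.
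\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $A,B$ be smooth functions on $[0,T]$, and let $u(t,x)$ be the solution of the Abel equation
\begin{equation}\label{eq:Abel}
x'=A(t)x^3+B(t)x^2
\end{equation}
with $u(0,x)=x$. This solution is \emph{closed} when $u(T,x)=x$, and a \emph{limit cycle} when it is isolated among closed solutions. A closed solution is \emph{singular} if $u_x(T,x)=1$, and \emph{hyperbolic} otherwise. A singular closed solution with $u_{xx}(T,x)\neq0$ is a semistable limit cycle of multiplicity two, and the sign of $u_{xx}(T,x)$ tells from which side it attracts.

Bounding the number of closed solutions is a problem of Pugh, recorded by Smale~\cite{S}. There is at most one positive closed solution when $A$, $B$, or a linear combination of them, keeps its sign without vanishing identically \cite{Pliss,GL,AGG}. To go beyond uniqueness, Bravo, Fern\'andez and Gasull~\cite{BFG} placed the equation in a rotated family in the sense of Duff~\cite{Duff}, where the number of closed solutions can be followed once the sign of $u_{xx}$ at the singular ones is known. They found this sign for a class of equations in which $B$ has one zero. Bravo, Fern\'andez and Ojeda~\cite{BFO} treated the case of two zeros, using the function
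\begin{equation}\label{eq:v}
\begin{split}
v(t,x)&=B(2Ax+B)^2+4(A'B-AB')-B^3\\
&=4\left(A^2Bx^2+AB^2x+A'B-AB'\right).
\end{split}
\end{equation}
Their main result is the following.

\begin{theo}[{\cite[Theorem 1.1]{BFO}}]\label{theo:BFO}
Let $\tilde u(t)=u(t,\tilde x)$ be a positive singular closed solution of \eqref{eq:Abel}, and suppose that
\begin{itemize}
\item[$(C_1)$] $A$ vanishes at $0$ and has one zero $t_A$ in $(0,T)$, while $B$ has two zeros $t_{B_1},t_{B_2}$; the last three are simple, and $0<t_{B_1}<t_A<t_{B_2}\leq T$;
\item[$(C_2)$] on each of $[0,t_A]$ and $[t_A,T]$, the function $2A\tilde u+B$ vanishes at most once, and any such zero is simple;
\item[$(C_3)$] $\sgn v(t,\tilde u(t))=\sgn(A'(0)B(0))$ throughout $[0,T]$.
\end{itemize}
Then $\sgn u_{xx}(T,\tilde x)=\sgn(A'(0)B(0))$.
\end{theo}

As in \cite{BFO}, condition $(C_1)$ lists all the zeros of $A$ and $B$, except that $A(T)=0$ is allowed. The purpose of this note is to give a short proof of Theorem~\ref{theo:BFO}. The proof uses only part of the hypotheses.

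\begin{theo}\label{theo:main}
Assume that $A$ has exactly one zero $t_A$ in $(0,T)$. Let $\tilde u(t)=u(t,\tilde x)$ be a positive singular closed solution of \eqref{eq:Abel}, and let $\sigma\in\{-1,1\}$. If
\[
\sgn v(t,\tilde u(t))=\sigma\quad\text{for all } t\in(0,t_A)\cup(t_A,T),
\]
then $\sgn u_{xx}(T,\tilde x)=\sigma$.
\end{theo}

\begin{rema}\label{rem:implies}
Theorem~\ref{theo:BFO} is the case $\sigma=\sgn(A'(0)B(0))$, whatever the signs of $A'(0)$ and $B(0)$. This number is not zero: by $(C_3)$ it is the sign of $v(t_A,\tilde u(t_A))=4A'(t_A)B(t_A)$, which is nonzero by $(C_1)$.
\end{rema}

The proof in \cite{BFO} starts from a formula of \cite{BFG} that gives the sign of $u_{xx}$ as that of an integral $\int_0^TF(t,\alpha)G(t,\beta)\,dt$ with two free parameters. It describes the curves $F=0$ and $G=0$, and then chooses $\alpha,\beta$, in three separate cases, so that both factors change sign together. We keep from these papers the idea of adding a null integral to obtain an integrand of one sign. That $v$ governs the monotonicity of $A\tilde u/B$ is also, in an equivalent form, observed in \cite[Proposition 2.3]{BFO}.

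The other close antecedent is the work of Yu, Huang and Liu~\cite{YHL}, which develops an approach of Yu, Chen and Liu~\cite{YCL} and settles the case of linear trigonometric coefficients. The function $h=\int A\tilde u^2\,dt$ and, up to an integration by parts, formula \eqref{eq:uxx} below appear in the proof of \cite[Theorem 3.1]{YHL}. There the coefficients are periodic and $B/A$ is assumed monotone between the zeros of $A$, which does not follow from $(C_1)$--$(C_3)$; see Remark~\ref{rem:example}. Those authors locate the extrema of $\tilde u$, cut the solution there, and compare the two branches by a case analysis.

What is different here is that we cut at $t_A$ and take $h$ as the independent variable. The hypothesis on $v$ then becomes a convexity statement, a single chord finishes the proof, and no zeros or extrema have to be located.

The complete proof of Theorems~\ref{theo:BFO} and~\ref{theo:main} is in Section~\ref{sec:proof}, and it uses only calculus. Section~\ref{sec:criteria} shows that the same argument gives a version of the criterion of \cite{YHL}. In Section~\ref{sec:example} this replaces the Sturm and Budan--Fourier computations in the proof of the following application.

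\begin{theo}[{\cite[Theorem 1.3]{BFO}}]\label{theo:example}
For all $t_A,t_B\in\mathbb R$, the equation
\begin{equation}\label{eq:quad}
x'=t(t-t_A)x^3+(t-t_B)(t-1)x^2,\qquad t\in[0,1],
\end{equation}
has at most two positive closed solutions, counted with multiplicity. The bound is attained.
\end{theo}

Huang, Tian and Zhao~\cite{HTZ} have since bounded the number of limit cycles for coefficients spanned by certain Chebyshev systems, including all quadratic polynomials. We have not had access to the proofs in \cite{HTZ} and \cite{YCL}, and neither paper is used below.

\section{Stability of Singular Closed Solutions}\label{sec:proof}

Given a positive singular closed solution $\tilde u(t)=u(t,\tilde x)$, put
\[
h(t)=\int_0^tA(s)\tilde u^2(s)\,ds,\qquad y(t)=\log\frac{\tilde u(t)}{\tilde x},
\]
so that $h'=A\tilde u^2$ and $y'=A\tilde u^2+B\tilde u$.

\begin{prop}\label{prop:formula}
The functions $h$ and $y$ vanish at $0$ and at $T$, and
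\begin{equation}\label{eq:uxx}
u_{xx}(T,\tilde x)=\frac{2}{\tilde x}\int_0^Th'e^{h+y}\,dt.
\end{equation}
\end{prop}

\begin{proof}
The variational equation gives
\begin{equation}\label{eq:var}
\log u_x(t,x)=\int_0^t\left(3Au^2+2Bu\right)ds,
\end{equation}
and hence $u_x(t,\tilde x)=e^{h+2y}$. Clearly $h(0)=y(0)=0$. Since $\tilde u$ is closed, $y(T)=0$, and since it is singular, $h(T)=0$. Differentiating \eqref{eq:var} in $x$ at $(T,\tilde x)$, we get
\[
u_{xx}(T,\tilde x)=\int_0^T(6A\tilde u+2B)\,e^{h+2y}\,dt
=\frac1{\tilde x}\int_0^T(4h'+2y')\,e^{h+y}\,dt.
\]
As $2(h'+y')e^{h+y}$ has integral zero, this is \eqref{eq:uxx}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $I$ be either of the intervals $(0,t_A)$ and $(t_A,T)$. On $I$ the derivative $h'=A\tilde u^2$ does not vanish. In particular $h(t_A)\neq0$, and with $k=y(t_A)/h(t_A)$ the function $y-kh$ vanishes at $0$, $t_A$ and $T$.

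Use $h$ as the independent variable on $I$. By \eqref{eq:Abel} and \eqref{eq:v},
\[
\frac{dy}{dh}=1+\frac{B}{A\tilde u},\qquad
\frac{d^2y}{dh^2}=\frac{1}{A\tilde u^2}\left(\frac{B}{A\tilde u}\right)'
=-\frac{v(t,\tilde u)}{4A^3\tilde u^3}.
\]
Thus $y-kh$, as a function of $h$, vanishes at both ends of its interval and has a second derivative of constant sign $-\sigma\sgn A$ inside it. By strict convexity or concavity,
\begin{equation}\label{eq:sign}
\sgn(y-kh)=\sigma\sgn A=\sigma\sgn h'\quad\text{on } I.
\end{equation}
Since $h(0)=h(T)$, we have $\int_0^Th'e^{h+kh}\,dt=0$, so \eqref{eq:uxx} can be written as
\[
u_{xx}(T,\tilde x)=\frac{2}{\tilde x}\int_0^Te^{h}\,h'\left(e^{y}-e^{kh}\right)dt.
\]
By \eqref{eq:sign}, the integrand has sign $\sigma$ on both $(0,t_A)$ and $(t_A,T)$.
\end{proof}

By Remark~\ref{rem:implies}, Theorem~\ref{theo:BFO} is proved as well.

\section{Sufficient Criteria}\label{sec:criteria}

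Condition $(C_2)$ played no part above. It is in fact a consequence of the other two conditions.

\begin{prop}\label{prop:C2}
Conditions $(C_1)$ and $(C_3)$ imply $(C_2)$.
\end{prop}

\begin{proof}
Let $g=2A\tilde u+B$. Then
\[
(A\tilde u)'g-A\tilde u\,g'=(A\tilde u)'B-A\tilde u\,B'=\tfrac14\,\tilde u\,v(t,\tilde u).
\]
At every zero of $g$, therefore, $Ag'=-v(t,\tilde u)/4$, and this has a fixed nonzero sign. So the zeros of $g$ are simple, and $g'$ has the same sign at all those lying in $[0,t_A]$. There can be only one such zero, because the derivative has opposite signs at consecutive simple zeros. The same applies to $[t_A,T]$.
\end{proof}

The hypothesis on $v$ involves the unknown solution. Drawing the chord in the coordinates $(e^h,\tilde u)$ instead of $(h,y)$ gives a condition on the coefficients alone. For periodic coefficients the resulting statement is essentially \cite[Theorem 3.1]{YHL}. Write $W=A'B-AB'$.

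\begin{prop}\label{prop:W}
Assume that $A$ has exactly one zero $t_A$ in $(0,T)$, and that $W$ has constant sign $\sigma\in\{-1,1\}$ on $(0,t_A)\cup(t_A,T)$. Then $\sgn u_{xx}(T,\tilde x)=\sigma$ for every positive singular closed solution $\tilde u(t)=u(t,\tilde x)$.
\end{prop}

\begin{proof}
Let $z=e^h$, so that $z'=A\tilde u^2z$ and $z(0)=z(T)=1\neq z(t_A)$. Let $\ell$ be the affine function for which $\tilde u-\ell(z)$ vanishes at $0$, $t_A$ and $T$. On each of $(0,t_A)$ and $(t_A,T)$ we may use $z$ as the independent variable, and
\[
z\,\frac{d\tilde u}{dz}=\tilde u+\frac BA,\qquad
\frac{d^2\tilde u}{dz^2}=\frac{(B/A)'}{zz'}=-\frac{W}{A^3\tilde u^2z^2}.
\]
As before, $\sgn(\tilde u-\ell(z))=\sigma\sgn z'$ on both intervals. By \eqref{eq:uxx},
\[
u_{xx}(T,\tilde x)=\frac{2}{\tilde x^2}\int_0^T\tilde u\,z'\,dt
=\frac{2}{\tilde x^2}\int_0^T\bigl(\tilde u-\ell(z)\bigr)z'\,dt,
\]
which has sign $\sigma$.
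\end{proof}

\begin{rema}\label{rem:example}
Conditions $(C_1)$--$(C_3)$ do not force $W$ to keep its sign. Take $T=2\pi$ and
\[
\tilde u=e^{2(\cos t+\sin t-1)},\qquad A=-\frac{2\sin t}{\tilde u^2},\qquad B=\frac{2\cos t}{\tilde u}.
\]
Then $\tilde u$ is a singular closed solution, $A'(0)B(0)=-4$ and $v(t,\tilde u)=-16/\tilde u^3$, so all three conditions hold. However,
\[
\tilde u^3W=-4+8\sin t\cos t\,(\cos t-\sin t)
\]
is negative at $t=0$ and positive at $t=3\pi/4$.
\end{rema}

\section{Example of Application}\label{sec:example}

We now prove Theorem~\ref{theo:example}, so $T=1$, $A=t(t-t_A)$ and $B=(t-t_B)(t-1)$. As in \cite{BFO}, we use \cite[Theorem A]{AGG}: \emph{if $aA+bB$, for some real $a,b$, is not identically zero and does not change sign in $[0,1]$, then \eqref{eq:Abel} has at most one nonzero closed solution, and any such solution is hyperbolic.}

This result applies when $t_A$ or $t_B$ lies outside $(0,1)$. It also applies when $0<t_A\leq t_B<1$, because then
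\[
(1-t_A)A+t_AB=(t-t_A)^2+t_A(t_B-t_A)(1-t)\geq0\quad\text{on }[0,1].
\]
There remains the case $0<t_B<t_A<1$.

\subsection{Semistability of the singular solutions}
In this case
\[
t_AW=-t_B(t-t_A)^2-(1-t_A)(t_A-t_B)\,t^2<0.
\]
By Proposition~\ref{prop:W}, every positive singular closed solution satisfies
\begin{equation}\label{eq:neg}
u_{xx}(1,\tilde x)<0.
\end{equation}

\subsection{Number of limit cycles}
The count is a form of the rotated family argument of \cite{BFG,BFO}. Fix $t_B\in(0,1)$ and regard $\lambda=t_A$ as a parameter. The right-hand side of \eqref{eq:quad} is strictly decreasing in $\lambda$ for $t,x>0$. Put $d(x,\lambda)=u(1,x,\lambda)-x$ on the open set where the solution exists up to $t=1$.

Suppose that, for some $\lambda_0\in(t_B,1)$, the function $d(\cdot,\lambda_0)$ has at least three positive zeros counted with multiplicity. By \eqref{eq:neg}, each multiple zero is double and is a strict local maximum. Hence there are consecutive zeros $0<x_1<x_2$ with $d(\cdot,\lambda_0)<0$ on $(x_1,x_2)$. Let
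\[
K=\{(x,\lambda)\in[x_1,x_2]\times[t_B,\lambda_0]: d(x,\lambda)\text{ is defined and } d(x,\lambda)\leq0\}.
\]
For $(x,\lambda)\in K$ we have $0<u(t,x,\lambda)\leq u(t,x_2,\lambda_0)$ on $[0,1]$. Indeed, if the first solution ever exceeded the second, it would stay above it, giving $u(1,x,\lambda)>x_2\geq x$. This uniform bound and continuous dependence show that $K$ is compact.

Let $\lambda_*$ be the least value of $\lambda$ on $K$, and let $K_*=\{x:(x,\lambda_*)\in K\}$. Continuity gives $\lambda_*<\lambda_0$, and then strict monotonicity in $\lambda$ gives $K_*\subset(x_1,x_2)$.

We claim that $d(\cdot,\lambda_*)$ vanishes on $K_*$. If $\lambda_*>t_B$, this follows from the minimality of $\lambda_*$. If $\lambda_*=t_B$, the least and greatest points of $K_*$ are zeros of $d(\cdot,\lambda_*)$, so they coincide by \cite[Theorem A]{AGG}. This proves the claim.

A point of $K_*$ is thus both a zero and a local minimum of $d(\cdot,\lambda_*)$. It gives a singular closed solution with $u_{xx}\geq0$. This contradicts \eqref{eq:neg} if $\lambda_*>t_B$, and hyperbolicity if $\lambda_*=t_B$. The upper bound follows.

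For sharpness we use the same bifurcation from the origin as \cite{BFO}. From $(1/u)'=-Au-B$ and $u=x+x^2\int_0^tB\,ds+O(x^3)$ we obtain
\[
\frac1x-\frac1{u(1,x)}=\frac{3t_B-1}{6}+\frac{2-3t_A}{6}\,x
+\left(\int_0^1A(t)\int_0^tB(s)\,ds\,dt\right)x^2+O(x^3).
\]
At $(t_A,t_B)=(2/3,1/3)$ the first two coefficients vanish and the third equals $-1/540$. Decrease $t_A$ slightly, and then decrease $t_B$ by a sufficiently smaller amount. Then $u(1,x)-x$ takes the signs $-,+,-$ at three successive small positive values of $x$, so there are two positive closed solutions. \qed

\end{document}
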